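\documentclass[british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\setX}{\mathcal{X}}
\newcommand{\setY}{\mathcal{Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Ex}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{Regression at the Parametric Rate under Logarithmic Loss, for Singular and Misspecified Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
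Under logarithmic loss, general-purpose methods learn a parametric model from $n$ observations with an excess risk of order $(\log n)/n$. The logarithm has been removed for some specific families, but it remains for models as simple as low-rank probability matrices. In this paper we build an estimator whose excess risk is bounded by a localized version of the minimax regret divided by $n$, whatever the distribution of the covariates and however misspecified the model. We prove that this quantity stays bounded for regular families, and for every regression model whose densities are polynomials of degree $D$ in $W$ parameters. For the latter the excess risk is at most a universal constant times $W\log(D+1)/n$, an order that cannot be improved. A second estimator, of minimum distance type, attains the same rate in squared Hellinger distance and withstands adversarial contamination. As a consequence, the minimax rates for $k\times k$ probability matrices of rank $r$ are $kr/n$ in Kullback--Leibler divergence and $(kr/n)^{1/2}$ in total variation. As a by-product we obtain a finite-sample bound for the likelihood ratio statistic that holds at singular parameter values.
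\end{abstract}

\section{Introduction}

Predicting a response by a probability distribution, and scoring the prediction with the logarithmic loss, is one of the basic tasks of statistics. For a model with $W$ parameters one hopes to predict as well as the best member of the model, up to an error of order $W/n$. The classical justification requires the model to be correct, identifiable and of non-degenerate Fisher information. Models with latent variables or rank constraints fail the last two requirements \citep{Watanabe}, and few models meet the first.

In information theory and machine learning, guarantees that dispense with these requirements are obtained by averaging the predictions of a sequential strategy \citep{Barron,YangBarron,Catoni}; see \citet{Bilodeau} and \citet{Qian} for the regression setting. Since the regret of a parametric model grows like $W\log n$, the resulting bounds have order $W(\log n)/n$. \citet{GK} posed as an open problem the passage from such cumulative bounds to bounds of the right order at a fixed sample size. \citet{MG} removed the logarithm under misspecification for multinomial, Gaussian and logistic models, by a stability argument for convex losses. Recently \citet{Compton} obtained optimal high-probability bounds for mixtures of finitely many known densities, in the well-specified case and without any bound on density ratios.

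Much less is known for non-convex models. Log-free rates in Hellinger distance have been derived for particular mixtures through a delicate study of their local geometry \citep{GvH,Doss}, while general robust procedures pay logarithmic factors \citep{BBS,ComptonLi}. Probability matrices of size $k\times k$ and rank $r$ are a test case. For conditional matrices and Kullback--Leibler loss, the upper bound of \citet{FOO} exceeds their lower bound $kr/n$ by a factor of order $\log(n+k)$. For joint matrices and total variation error $\varepsilon$, \citet{JO} show that order $kr/\varepsilon^2$ observations are necessary and that order $(kr/\varepsilon^2)\log^2(r/\varepsilon)$ are sufficient; see also \citet{CKT}. To the best of our knowledge both gaps are open.

A related approach is that of \citet{AG}. These authors replace the unknown law of the covariates by the empirical one, which turns a regression model into a fully specified model for the pair $(X,Y)$. They then fit this model by minimizing a maximum mean discrepancy (MMD), that is, a supremum over bounded witness functions. This gives an oracle inequality with leading constant one for any data distribution, together with robustness to adversarial contamination. The loss is however the MMD itself, which does not control the logarithmic loss.

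In this paper we obtain similar guarantees for likelihood-based losses, and like these authors we use the empirical design to handle covariates and bounded witnesses to handle contamination. More precisely, we (i) bound the excess logarithmic risk, for any model and any data distribution, by a localized regret computed on the empirical design, (ii) prove that this localized regret does not grow with $n$ for polynomial models or for regular models, and (iii) deduce log-free bounds for a minimum distance estimator with bounded witnesses. Together (i) and (ii) answer the question of \citet{GK} for these two classes of models, and they close the two gaps described above.

Several of our tools are borrowed. The likelihood envelope is due to \citet{Shtarkov}, and fractional powers of the likelihood are used for localization by \citet{Zhang} and \citet{GM}. The gain obtained by moving part of the way from a pilot estimator towards the model appears in \citet{Audibert}, and blocks of doubling length in \citet{HK}. Inserting the test point in the design is the transductive device of \citet{KK} and \citet{Qian}. The new elements are the recursion of Lemma~\ref{lem:step} and the dimension count behind Theorem~\ref{thm:envelope}.

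Throughout, $\setX$ and $\setY$ are measurable spaces and $\nu$ is a $\sigma$-finite measure on $\setY$. Density estimation is the case where $\setX$ is a single point.

\section{Localized likelihood envelopes: Background and new results}\label{sec:env}

\subsection{Notation and convention}

A model is a family $\{p_\theta(y|x),\,\theta\in\Theta\}$ of real-valued, jointly measurable conditional densities with respect to $\nu$. We assume that $\Theta$ is a separable metric space and that $\theta\mapsto p_\theta(y|x)$ is continuous for all $(x,y)$. Suprema over subsets of $\Theta$ can then be taken over countable sets, and are measurable. Inequalities between densities are understood almost everywhere, and we write $H^2(p,q)=\int(\sqrt p-\sqrt q)^2\dd\nu$.

Given a design $\bx=(x_1,\dots,x_n)$ and arbitrary densities $\bq=(q_1,\dots,q_n)$ on $\setY$, we let
\[
P_\theta(\by)=\prod_{i=1}^np_\theta(y_i|x_i),\qquad Q(\by)=\prod_{i=1}^nq_i(y_i),\qquad G(\theta)=\sum_{i=1}^nH^2\{p_\theta(\cdot|x_i),q_i\}.
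\]
The function $G$ is continuous by Scheff\'e's lemma, and
\begin{equation}\label{eq:aff}
\int\sqrt{P_\theta Q}\,\dd\nu^n\le e^{-G(\theta)/2},\qquad \int P_\theta^{3/4}Q^{1/4}\dd\nu^n\le e^{-G(\theta)/4}.
\end{equation}
The first inequality holds because $\int\sqrt{pq}\,\dd\nu=1-H^2(p,q)/2$. The second follows by applying the Cauchy--Schwarz inequality to $P_\theta^{1/2}(P_\theta Q)^{1/4}$.

\subsection{The Shtarkov integral and its localization}

The minimax regret on the design $\bx$ is $\log\int\sup_\theta P_\theta\,\dd\nu^n$ \citep{Shtarkov}. It grows like $\log n$ because it counts all the members of the model that $n$ observations can tell apart. By \eqref{eq:aff}, the following variant discounts those that are far from $Q$.

\begin{definition}
Let
\[
Z(\bx,\bq)=\int\sup_{\theta\in\Theta}P_\theta^{3/4}Q^{1/4}\,\dd\nu^n .
\]
The localized regret $\Gamma_n\in[0,\infty]$ is the supremum of $\log Z(\bx,\bq)$ over all $\bx$ and $\bq$ of length at most $n$.
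\end{definition}

\subsection{Polynomial models}

For $k\ge0$ we let $\mathcal H_k$ be the space of functions on $\Theta$ spanned by the products of at most $k$ functions of the form $\theta\mapsto p_\theta(y|x)$, the empty product being $1$.

\begin{assumption}\label{asm:rank}
There is a $V<\infty$ such that $\dim\mathcal H_k\le\exp(V+k/1000)$ for all $k\ge0$.
\end{assumption}

This assumption has a kernel interpretation. If $\kappa(\theta,\theta')$ is the inner product between the mean embeddings of two members of the model, as used by \citet{AG}, then the reproducing kernel Hilbert space of $(1+\kappa)^k$ is contained in $\mathcal H_k$. The MMD involves only $k=1$. We will show that, near any $Q$, the whole likelihood is captured by a value of $k$ that does not depend on $n$.

\begin{proposition}\label{prop:rank}
Assumption \ref{asm:rank} holds in the following cases.
\begin{enumerate}
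\item The set $\Theta$ is any subset of $\R^W$ and, for all $(x,y)$, the function $\theta\mapsto p_\theta(y|x)$ agrees on $\Theta$ with a polynomial of degree at most $D$, where $D\geq1$. One can take $V=W\log(1+1000D)$.
\item The model is a union of $M$ models that satisfy Assumption \ref{asm:rank} with constant $V_0$. One can take $V=V_0+\log M$.
\item There are no covariates, $\setY$ is finite, and the probability vectors of the model lie in an irreducible projective variety of dimension $w$ and degree $\delta$. One can take $V=7w+\log\delta$.
\end{enumerate}
\end{proposition}

No condition is placed on the coefficients of the polynomials. In particular the densities may vanish and the model need not be identifiable. The following theorem is the main result of this section.

\begin{theorem}\label{thm:envelope}
Under Assumption \ref{asm:rank}, for all $n$, $\bx$ and $\bq$,
\[
\int\sup_{\theta\in\Theta}\Big\{e^{G(\theta)/16}P_\theta^{3/4}Q^{1/4}\Big\}\dd\nu^n\le30\,e^{3V/2}.
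\]
In particular, $\Gamma_n\le 3V/2+4$ for all $n$.
\end{theorem}

To see why this holds, expand $P_\theta$ around $Q$ in powers of the differences $p_\theta(\cdot|x_i)-q_i$. The terms of order $k\gg G(\theta)$ are exponentially small in $L^1$, and the others span a space of dimension at most $\dim\mathcal H_k$. A bounded family of functions in a space of dimension $N$ is dominated by twice the sum of $N$ of its members, taken in absolute value.

\subsection{Regular models}

For smooth identifiable families the localized regret is bounded as well, by a Sobolev embedding argument in the spirit of \citet{IH}.

\begin{proposition}\label{prop:regular}
Assume that there are no covariates, that $\Theta=[0,1]^W$, and that $\theta\mapsto p_\theta(y)$ is positive and continuously differentiable for all $y$. Assume also that the score $\nabla\log p_\theta$ has mean zero under $p_\theta$ and that, for some $s>W$ and $c>0$,
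\[
\sup_{\theta\in\Theta}\int\|\nabla\log p_\theta\|^{2s}p_\theta\,\dd\nu<\infty,\qquad H(p_\theta,p_{\theta'})\ge c\|\theta-\theta'\|,\quad\forall\theta,\theta'\in\Theta.
\]
Then, $\sup_n\Gamma_n<\infty$.
\end{proposition}

\section{Regression on the empirical design}\label{sec:est}

\subsection{Set-up}

We observe $(X_i,Y_i)_{i=1}^n$. As in \citet{AG}, we let $\hat P^n$ be the empirical distribution of these pairs. We let $\hat P^n_\theta$ be the law of $(X,Y)$ when $X$ is uniform on $X_1,\dots,X_n$ and $Y$ has density $p_\theta(\cdot|X)$. We assume that $\Gamma_n<\infty$, and define
\[
S(x)=\int\sup_\theta p_\theta(y|x)\,\nu(\dd y),\qquad \bar p(y|x)=\frac{\sup_\theta p_\theta(y|x)}{S(x)} .
\]
Lemma \ref{lem:init} in Appendix \ref{app:oracle} shows that $S(x)\le e^{4\Gamma_1/3}$.

\subsection{Definition of the estimators $\hat p_n$ and $\hat\theta_n$}

Let $q$ be a conditional density such that $q\ge c\bar p$ for some $c>0$. For $\bx\in\setX^m$, with $2\le m\le n$, we take $q_i=q(\cdot|x_i)$ and define a probability density on $\setY^m$ by
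\begin{equation}\label{eq:pi}
\pi_{q,\bx}(\by)=\frac{\sup_\theta P_\theta(\by)^{3/4}Q(\by)^{1/4}}{Z(\bx,\bq)} .
\end{equation}
We write $\pi_{q,\bx}(y|y_{1:t-1})$ for the conditional density of its $t$th coordinate given the previous ones, set to $\bar p(y|x_t)$ where it is undefined.

Given a block of $m$ observations, relabelled $1,\dots,m$, let $\bX[t\leftarrow x]$ be its vector of covariates with the $t$th entry replaced by $x$. The update of $q$ on this block is
\begin{equation}\label{eq:update}
q^+=\frac1m\sum_{t=1}^mr_t,\qquad r_t(y|x)=\Big(1-\frac1m\Big)\pi_{q,\bX[t\leftarrow x]}(y|Y_{1:t-1})+\frac1m\,\bar p(y|x).
\end{equation}
In words, the point $x$ at which we predict is inserted in the empirical design, so that the law of the covariates is never needed.

Let $J\ge0$ be the largest integer such that $2^{J+1}\le n+2$. Starting from $q^{(0)}=\bar p$, we obtain $q^{(j)}$ by updating $q^{(j-1)}$ on a fresh block of $2^j$ observations, for $j=1,\dots,J$. The first estimator is $\hat p_n=q^{(J)}$.

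The second estimator belongs to the model. With the convention $0/0=0$, let
\[
\psi_{\theta',\theta}(x,y)=\frac{p_{\theta'}(y|x)-p_\theta(y|x)}{p_{\theta'}(y|x)+p_\theta(y|x)}\in[-1,1],\qquad F_n(\theta)=\sup_{\theta'\in\Theta}\sum_{i=1}^n\psi_{\theta',\theta}(X_i,Y_i).
\]
We let $\hat\theta_n$ be any measurable choice such that $F_n(\hat\theta_n)\le\inf_\theta F_n(\theta)+1$.

\subsection{Link with minimum MMD estimation}

A direct computation gives
\[
\frac{F_n(\theta)}{n}=\sup_{\theta'\in\Theta}\Big\{\int\psi_{\theta',\theta}\,\dd(\hat P^n-\hat P^n_\theta)-\frac12\int\psi_{\theta',\theta}^2\,\dd(\hat P^n_\theta+\hat P^n_{\theta'})\Big\}.
\]
Half the squared MMD between $\hat P^n$ and $\hat P^n_\theta$ has the same variational form, with $\psi$ ranging over a Hilbert space and penalized by half its squared norm. Hence $\hat\theta_n$ is an analogue of the estimator of \citet{AG} in which the witnesses are adapted to the model. It is also a variant of the $\rho$-estimator of \citet{BBS}, based on the test statistic of \citet{Suresh}.

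\section{Theoretical analysis}\label{sec:theory}

\subsection{Set-up and summary of the main results}

Let $(X,Y)$ have distribution $P^0$. For a conditional density $q$, its excess risk over $p_\theta$ is
\[
\Ex(q,\theta)=\E\Big\{\log\frac{p_\theta(Y|X)}{q(Y|X)}\Big\},
\]
set to $-\infty$ if $p_\theta(Y|X)=0$ with positive probability. This is the difference between the Kullback--Leibler divergences from the true conditional law to $q$ and to $p_\theta$, averaged over $X$, whenever these are finite. We study $\hat p_n$ under arbitrary misspecification and $\hat\theta_n$ under contamination, and then give a matching lower bound.

\subsection{Non-asymptotic bounds for the estimator $\hat p_n$--Misspecified models}

\begin{theorem}\label{thm:oracle}
Let the observations be i.i.d.\ from a distribution $P^0$ under which the law of $Y$ given $X$ is absolutely continuous with respect to $\nu$. Then,
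\[
\sup_{\theta\in\Theta}\E\big\{\Ex(\hat p_n,\theta)\big\}\le\frac{8(\Gamma_n+2)}{n+2}.
\]
\end{theorem}

\begin{remark}
When $\setY$ is countable and $\nu$ is the counting measure, Theorem \ref{thm:oracle} holds for every $P^0$.
\end{remark}

Combining this result with those of Section \ref{sec:env} gives our main conclusion.

\begin{corollary}\label{cor:main}
Consider the set-up of Theorem \ref{thm:oracle}. Under Assumption \ref{asm:rank},
\[
\sup_{\theta\in\Theta}\E\big\{\Ex(\hat p_n,\theta)\big\}\le\frac{12V+48}{n}.
\]
For a model of degree $D$ in $W$ parameters, the right-hand side is at most a universal constant times $W\log(D+1)/n$. Under the assumptions of Proposition \ref{prop:regular}, the left-hand side is at most $C/n$, where $C$ depends on the model but not on $P^0$.
\end{corollary}

\subsection{Non-asymptotic bounds for the estimator $\hat\theta_n$--Contaminated data}

We now let $(X_i^0,Y_i^0)_{i=1}^n$ be i.i.d., with $X_i^0$ drawn from an arbitrary law $P_X^0$ and $Y^0_i$ from $p_{\theta_0}(\cdot|X_i^0)$. The observations are an $\epsilon$-adversarial contamination of these pairs if they differ from them for at most $\epsilon n$ indices. Both the indices and the new values may depend on the whole sample. We write
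\[
d^2(\theta,\theta_0)=\int H^2\{p_\theta(\cdot|x),p_{\theta_0}(\cdot|x)\}\,P_X^0(\dd x).
\]

\begin{theorem}\label{thm:robust}
Let Assumption \ref{asm:rank} hold, let $\eta\in(0,1)$ and put $\Lambda=2V+6+2\log(1/\eta)$.
\begin{enumerate}
\item With probability at least $1-\eta$,
\begin{equation}\label{eq:lr}
\sum_{i=1}^n\log\frac{p_\theta(Y_i^0|X_i^0)}{p_{\theta_0}(Y_i^0|X_i^0)}\le\Lambda-\frac{n}{12}\,d^2(\theta,\theta_0),\quad\forall\theta\in\Theta.
\end{equation}
\item If the observations are an $\epsilon$-adversarial contamination then, with probability at least $1-\eta$,
\[
d^2(\hat\theta_n,\theta_0)\le768\,(\Lambda/n+\epsilon).
\]
\end{enumerate}
\end{theorem}

On the event \eqref{eq:lr} the log-likelihood ratio is at most $\Lambda$. This is a finite-sample version, up to constants, of Wilks' theorem, and it remains valid when $\theta_0$ is a singular or boundary point. On the same event, any maximum likelihood estimator computed from the clean sample satisfies $d^2\le12\Lambda/n$.

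\subsection{Lower bounds}

The dependence on both $W$ and $D$ in Corollary \ref{cor:main} is optimal, even without misspecification.

\begin{proposition}\label{prop:lower}
For all $W,D\ge1$ and $n\ge W$, there are a model of degree $D$ in $W$ parameters and a law of the covariates with the following property. For every estimator $\tilde p$, there is a $\theta$ such that, when the data are drawn from $p_\theta$,
\[
\E\{\Ex(\tilde p,\theta)\}\ge\frac{W\log(D+1)}{4n}.
\]
\end{proposition}

\begin{remark}\label{rem:singleton}
A logarithmic regret does not by itself imply the rate $1/n$, so that some localization is unavoidable. For the model $Y=\mathbf 1\{X=\theta\}$, with $\setX=\Theta=\mathbb N$, the regret on any design is at most $\log(n+1)$. Now take $X$ and $\theta$ uniform on $\{1,\dots,2n\}$. With probability at least $1/2$ the point $\theta$ is not sampled, and its posterior is then uniform on at least $n$ points. The Bayes risk is therefore at least $(\log n)/(4n)$.
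\end{remark}

\section{Applications}\label{sec:app}

\subsection{Low-rank probability matrices}

\begin{corollary}\label{cor:lowrank}
Let $k\ge2$, $1\le r\le k$ and $n\ge kr$. Up to universal constants, the following rates are minimax.
\begin{enumerate}
\item For $k\times k$ row-stochastic matrices of rank at most $r$, with an arbitrary unknown distribution of the rows, the rate in Kullback--Leibler divergence is $kr/n$.
\item For distributions on $\{1,\dots,k\}^2$ whose matrix has rank at most $r$, the rate in total variation is $(kr/n)^{1/2}$. It is attained by maximum likelihood.
\item For a matrix $M\in[0,1]^{k\times k}$ of rank at most $r$, observed through Bernoulli draws at entries sampled from an arbitrary unknown distribution $P_X^0$, the rate in squared $L^2(P_X^0)$ loss is $kr/n$.
\end{enumerate}
\end{corollary}

The first two statements close the gaps left by \citet{FOO} and \citet{JO}, and the upper bound in the first one extends to misspecified data. We stress that the estimator of \citet{JO} runs in polynomial time, which we do not claim for ours.

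\subsection{Aggregation of conditional densities}

Consider the convex combinations of at most $s$ out of $M$ given conditional densities. This is a union of $\binom Ms$ models of degree one in $s$ parameters. By Proposition \ref{prop:rank} and Corollary \ref{cor:main}, the excess risk of $\hat p_n$ is of order at most $s\log(eM/s)/n$. The case $s=1$ is the classical bound for progressive mixtures \citep{Catoni}. For $s=M$ we obtain the rate $M/n$ of \citet{Compton}, here in expectation only, but with covariates and without assuming that the model is correct.

\subsection{Latent variable models}

Each of the following bounds holds for every data distribution, with a universal constant $C$ and without any lower bound on the probabilities.
\begin{itemize}
\item A mixture of $K$ product distributions on $\{1,\dots,\ell\}^m$ has $W=K(m\ell+1)$ and $D=m+1$. The excess risk is at most $CKm\ell\log(m+1)/n$.
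\item Independent sequences of length $T$ from a hidden Markov model with $K$ states and $\ell$ symbols give $W=K(1+K+\ell)$ and $D=2T$. The excess risk is at most $CK(K+\ell)\log(2T)/n$.
\item An Ising model on a graph with $v$ vertices and $u$ edges, with some vertices possibly hidden, is polynomial in the exponentiated parameters and the reciprocal of the normalizing constant. One can take $W=D=u+v+1$, and the excess risk is at most $CW(\log W)/n$.
\end{itemize}

\section{Conclusion}

Our results are statistical only, as we know of no efficient way to compute either estimator in general. The bound for $\hat p_n$ holds in expectation, and the optimal deviation bounds for non-convex models remain to be found. The factor $\log(D+1)$ is necessary over all polynomial models, but it may be superfluous for some of those in Section \ref{sec:app}. Finally, we do not know whether $\Gamma_n$ is bounded for singular analytic models that are not polynomial.

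\appendix

\section{Proof of Proposition \ref{prop:rank}}

\begin{proof}
For integers $a,b\ge0$ and $s>0$, the binomial theorem gives
\begin{equation}\label{eq:binom}
\binom{a+b}{a}\le s^{-a}(1+s)^{a+b}\le(1+1/s)^ae^{sb}.
\end{equation}
In the first case the elements of $\mathcal H_k$ are restrictions of polynomials of degree at most $kD$, so that $\dim\mathcal H_k\le\binom{W+kD}{W}$. It remains to apply \eqref{eq:binom} with $s=1/(1000D)$.

In the second case, an element of $\mathcal H_k$ is determined by its restrictions to the $M$ submodels. Hence $\dim\mathcal H_k$ is at most the sum of the $M$ corresponding dimensions.

In the third case the coordinates of a probability vector sum to one, so every element of $\mathcal H_k$ is the restriction of a homogeneous form of degree $k$. By \citet{Chardin}, the space of such forms modulo those vanishing on the variety has dimension at most $\delta\binom{w+k}{w}$. We conclude by \eqref{eq:binom} with $s=1/1000$, since $\log1001<7$.
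\end{proof}

\section{Proof of Theorem \ref{thm:envelope}}

\subsection{Preliminary results}

The first lemma is the classical construction of a barycentric spanner \citep{AK}.

\begin{lemma}\label{lem:span}
Let $A$ be a non-empty bounded subset of $L^1$ whose span has finite dimension $N$. There exist $f_1,\dots,f_N\in A$ such that every $f\in A$ equals $\sum_jc_jf_j$ with $\max_j|c_j|\le2$. In particular $|f|\le2\sum_j|f_j|$, and the integral of this bound is at most $2N\sup_{f\in A}\|f\|_1$.
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Otherwise, fix a basis of the span. The absolute value of the determinant is bounded on $A^N$ and not identically zero. Choose $(f_1,\dots,f_N)$ at which it is at least half of its supremum, and apply Cramer's rule.
\end{proof}

We now fix $\bx$ and $\bq$, write $p_{\theta,i}=p_\theta(\cdot|x_i)$, and define $T_k(\theta,\by)$ by
\begin{equation}\label{eq:gen}
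\prod_{i=1}^n\big[q_i(y_i)+z\{p_{\theta,i}(y_i)-q_i(y_i)\}\big]=\sum_{k\ge0}z^kT_k(\theta,\by),\quad z\in\mathbb C.
\end{equation}
Thus $T_k=0$ for $k>n$, and $P_\theta=\sum_kT_k(\theta,\cdot)$.

\begin{lemma}\label{lem:cauchy}
For all $k$ and $\theta$, we have $\|T_k(\theta,\cdot)\|_1\le2^{-k}e^{15G(\theta)}$. In addition, each of the families $\{T_k(\theta,\cdot)\}_{\theta\in\Theta}$ and $\{\sum_{l\le k}T_l(\theta,\cdot)\}_{\theta\in\Theta}$ spans a space of dimension at most $\dim\mathcal H_k$.
\end{lemma}

\begin{proof}
For $q\geq0$ and $\zeta\in\mathbb C$,
\[
|q+\zeta|\le q+\operatorname{Re}\zeta+\min\{|\zeta|^2/(2q),\,2|\zeta|\},
\]
by the inequality $\sqrt{1+t}\le1+t/2$ and by the triangle inequality, with the first entry of the minimum omitted if $q=0$. Take $\zeta=z(p-q)$ with $p\ge0$ and $|z|=2$. If $p\le3q$ and $q>0$, then
\[
\frac{|\zeta|^2}{2q}=\frac{2(\sqrt p+\sqrt q)^2}{q}(\sqrt p-\sqrt q)^2\le(8+4\sqrt3)(\sqrt p-\sqrt q)^2.
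\]
If $p>3q$, then
\[
2|\zeta|=4\,\frac{\sqrt p+\sqrt q}{\sqrt p-\sqrt q}\,(\sqrt p-\sqrt q)^2\le(8+4\sqrt3)(\sqrt p-\sqrt q)^2.
\]
Now $8+4\sqrt3<15$ and $\int(p_{\theta,i}-q_i)\dd\nu=0$, so that
\[
\|q_i+z(p_{\theta,i}-q_i)\|_1\le1+15H^2(p_{\theta,i},q_i),\quad |z|=2.
\]
The $L^1$ norm of \eqref{eq:gen} is therefore at most $e^{15G(\theta)}$ on the circle $|z|=2$. Cauchy's formula for the $k$th coefficient gives the first claim.

For fixed $\by$ and $l\le k$, the function $\theta\mapsto T_l(\theta,\by)$ belongs to $\mathcal H_k$. If $\phi_1,\dots,\phi_N$ is a basis of $\mathcal H_k$, the members of either family can thus be written $\sum_j\phi_j(\theta)a_j(\by)$, for functions $a_j$ that do not depend on $\theta$. This proves the second claim.
\end{proof}

\begin{lemma}\label{lem:bracket}
Let Assumption \ref{asm:rank} hold, let $g\ge1$ and let $A$ be a non-empty subset of $\{\theta:G(\theta)\le g\}$. There exist $\theta_1,\dots,\theta_N\in A$ and a function $u\ge0$ such that
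\[
\sup_{\theta\in A}P_\theta\le2\sum_{j=1}^NP_{\theta_j}+u,\qquad N\le1.01\,e^{V+0.03g},\qquad\int u\,\dd\nu^n\le7e^{2V-5g}.
\]
\end{lemma}

\begin{proof}
Let $m=\lceil30g\rceil$ and
\[
U_\theta=\sum_{k\le m}T_k(\theta,\cdot),\qquad w=\sum_{k>m}\sup_{\theta\in A}|T_k(\theta,\cdot)|,
\]
so that $|P_\theta-U_\theta|\le w$ for all $\theta\in A$. Applying Lemmas \ref{lem:span} and \ref{lem:cauchy} to each term of $w$ gives
\[
\int w\,\dd\nu^n\le\sum_{k>m}2e^{V+k/1000}\,2^{-k}e^{15g}\le2.01\,e^{V+15g-0.692m}.
\]
We next apply the same lemmas to $\{U_\theta,\,\theta\in A\}$. This gives $\theta_1,\dots,\theta_N\in A$, with $N\le e^{V+m/1000}\le1.01\,e^{V+0.03g}$, such that
\[
P_\theta\le|U_\theta|+w\le2\sum_{j=1}^N|U_{\theta_j}|+w\le2\sum_{j=1}^NP_{\theta_j}+(2N+1)w,\quad\forall\theta\in A.
\]
Let $u=(2N+1)w$. Since $V\ge0$, we have $2N+1\le3e^{V+m/1000}$, and so
\[
\int u\,\dd\nu^n\le6.03\,e^{2V+15g-0.691m}\le7e^{2V-5g}.\qedhere
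\]
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}
Let $A$ and $g$ be as in Lemma \ref{lem:bracket}. The function $t\mapsto t^{3/4}$ is subadditive, and $\int u^{3/4}Q^{1/4}\le(\int u)^{3/4}$ by H\"older's inequality. Together with \eqref{eq:aff}, this shows that
\begin{align*}
I(A):=\int\sup_{\theta\in A}\Big\{e^{G(\theta)/16}P_\theta^{3/4}Q^{1/4}\Big\}\dd\nu^n
&\le e^{g/16}\Big\{2\sum_{j=1}^Ne^{-G(\theta_j)/4}+(7e^{2V-5g})^{3/4}\Big\}\\
&\le2.02\,e^{V+0.0925g-\inf_AG/4}+4.31\,e^{3V/2-3g}.
\end{align*}
For $A_0=\{G\le1\}$ we take $g=1$ and obtain $I(A_0)\le3e^{3V/2}$. For $j\ge1$ and $A_j=\{2^{j-1}<G\le2^j\}$ we take $g=2^j$. Then $\inf_{A_j}G/4\ge g/8$, and so $I(A_j)\le7\exp(3V/2-2^j/32)$. Empty sets contribute nothing. Since $\sum_{j\ge1}\exp(-2^j/32)<3.8$, we conclude that
\[
I(\Theta)\le\sum_{j\geq0}I(A_j)\le30\,e^{3V/2}.
\]
The bound on $\Gamma_n$ follows because $G\ge0$ and $\log30<4$.
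\end{proof}

\section{Proof of Proposition \ref{prop:regular}}

\begin{proof}
In this proof $C$ denotes constants that depend only on the model. Let $L=\lceil\sqrt n\,\rceil$ and split $\Theta$ into cubes of side $1/L$. As $s>W$, Morrey's inequality on each cube shows that every $F\in C^1(\Theta)$ satisfies
\[
\sup_\Theta|F|^s\le CL^W\int_\Theta\big(|F|^s+L^{-s}\|\nabla F\|^s\big)\dd\theta .
\]
For fixed $\by$ we take $F(\theta)=\{P_\theta(\by)^{3/4}Q(\by)^{1/4}\}^{1/s}$, for which $\|\nabla F\|\le F\|\nabla\log P_\theta\|$. Integrating over $\by$, and then using the Cauchy--Schwarz inequality and \eqref{eq:aff}, we obtain
\[
Z(\bx,\bq)\le CL^W\int_\Theta\Big\{\int\big(1+L^{-s}\|\nabla\log P_\theta\|^s\big)^2P_\theta\,\dd\nu^n\Big\}^{1/2}e^{-G(\theta)/4}\,\dd\theta .
\]
Under $P_\theta$, the vector $\nabla\log P_\theta$ is a sum of $n$ independent centred terms. By the Marcinkiewicz--Zygmund inequality its moment of order $2s$ is at most $Cn^s$, so the term in braces is bounded.

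Let $\theta_1$ minimize $G$. By the triangle inequality,
\[
c\sqrt n\,\|\theta-\theta_1\|\le\sqrt n\,H(p_\theta,p_{\theta_1})\le\sqrt{G(\theta)}+\sqrt{G(\theta_1)}\le2\sqrt{G(\theta)}.
\]
Hence $Z(\bx,\bq)\le CL^W\int_{\R^W}\exp(-c^2n\|\theta-\theta_1\|^2/16)\,\dd\theta\le C$.
\end{proof}

\section{Proof of Theorem \ref{thm:oracle}}\label{app:oracle}

\subsection{Preliminary results}

\begin{lemma}\label{lem:init}
For all $x$ we have $1\le S(x)\le e^{4\Gamma_1/3}$. Consequently, $p_\theta\le e^{4\Gamma_1/3}\bar p$ for all $\theta$.
\end{lemma}

\begin{proof}
The lower bound is clear. Let $f$ be an integrable function with $0\le f\le\sup_\theta p_\theta(\cdot|x)$ and $\int f\dd\nu>0$. Taking $q_1=f/\int f\dd\nu$ gives $e^{\Gamma_1}\ge Z(x,q_1)\ge(\int f\dd\nu)^{3/4}$. As $\nu$ is $\sigma$-finite, the supremum of $\int f\dd\nu$ over such $f$ is $S(x)$.
\end{proof}

By this lemma, if $q\ge c\bar p$ then $p_\theta/q$ is bounded. It follows that $\Ex(q,\theta)$ is well defined in $[-\infty,\infty)$ and that the normalizing constant in \eqref{eq:pi} is positive. Since $q^+\ge\bar p/m$, this applies to every $q^{(j)}$.

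\begin{lemma}\label{lem:step}
Let $q\ge c\bar p$ be a fixed conditional density, and let $q^+$ be its update \eqref{eq:update} on $m$ independent observations from $P^0$, where $2\le m\le n$. Then,
\[
\E\{\Ex(q^+,\theta)\}\le\frac14\,\Ex(q,\theta)+\frac{\Gamma_m+2}{m},\quad\forall\theta\in\Theta.
\]
\end{lemma}

\begin{proof}
We may assume that $p_\theta(Y|X)>0$ almost surely. The ratios $p_\theta/r_t$ are bounded, so all the expectations below are well defined.

By concavity of the logarithm, $\Ex(q^+,\theta)\le m^{-1}\sum_t\Ex(r_t,\theta)$. The conditional density $r_t$ is built from $(X_i)_{i\ne t}$ and $(Y_i)_{i<t}$ only, and is thus independent of $(X_t,Y_t)$. Therefore,
\begin{equation}\label{eq:swap}
\E\{\Ex(q^+,\theta)\}\le\frac1m\,\E\Big\{\sum_{t=1}^m\log\frac{p_\theta(Y_t|X_t)}{r_t(Y_t|X_t)}\Big\}.
\end{equation}

Given $\bX$, the law of $\bY$ is absolutely continuous with respect to $\nu^m$, and $\pi_{q,\bX}$ is bounded below by a positive multiple of $P_\theta$. Hence the successive marginals of $\pi_{q,\bX}$ are almost surely positive and finite at $\bY$. Since $\bX[t\leftarrow X_t]=\bX$ for every $t$, the chain rule and \eqref{eq:pi} give
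\[
\prod_{t=1}^mr_t(Y_t|X_t)\ge\Big(1-\frac1m\Big)^m\pi_{q,\bX}(\bY)\ge\frac14\,e^{-\Gamma_m}\prod_{t=1}^mp_\theta(Y_t|X_t)^{3/4}q(Y_t|X_t)^{1/4}.
\]
The sum in \eqref{eq:swap} is thus at most
\[
\Gamma_m+\log4+\frac14\sum_{t=1}^m\log\frac{p_\theta(Y_t|X_t)}{q(Y_t|X_t)},
\]
and the result follows by taking expectations.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}
The blocks use $2^{J+1}-2\le n$ observations in total. Fix $\theta$ and let $a_j=2^j\,\E\{\Ex(q^{(j)},\theta)\}$. By Lemma \ref{lem:init}, $a_0\le4\Gamma_n/3$. Applying Lemma \ref{lem:step} conditionally on the earlier blocks, with $m=2^j$, gives
\[
a_j\le\frac{a_{j-1}}{2}+\Gamma_n+2,\quad j=1,\dots,J.
\]
By induction, $a_j\le2(\Gamma_n+2)$ for all $j\le J$. The result follows since $2^{J+2}>n+2$.
\end{proof}

\section{Proof of Theorem \ref{thm:robust}}

\begin{proof}
We view $p_\theta(y|x)$ as a density on $\setX\times\setY$ with respect to $P_X^0\otimes\nu$. This is a model without covariates which has the same spaces $\mathcal H_k$. We apply Theorem \ref{thm:envelope} to it with $q_i=p_{\theta_0}$, so that $G(\theta)=nd^2(\theta,\theta_0)$. Writing $\ell_n(\theta)$ for the left-hand side of \eqref{eq:lr}, we obtain
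\[
\E\Big[\sup_{\theta\in\Theta}\exp\Big\{\frac34\ell_n(\theta)+\frac n{16}d^2(\theta,\theta_0)\Big\}\Big]\le e^{3V/2+4}.
\]
The first part then follows from Markov's inequality.

For the second part, consider the model $p'_\theta=(p_\theta+p_{\theta_0})/2$. It satisfies $p'_{\theta_0}=p_{\theta_0}$, and its spaces $\mathcal H_k$ are contained in those of the original model. Pointwise,
\[
\big|\sqrt{p'_\theta}-\sqrt{p_{\theta_0}}\big|\ge\frac14\big|\sqrt{p_\theta}-\sqrt{p_{\theta_0}}\big|,
\]
because $\sqrt{p'_\theta}+\sqrt{p_{\theta_0}}\le2(\sqrt{p_\theta}+\sqrt{p_{\theta_0}})$. In addition, wherever $p_{\theta_0}>0$,
\[
\psi_{\theta,\theta_0}=1-\frac{p_{\theta_0}}{p'_\theta}\le\log\frac{p'_\theta}{p_{\theta_0}}.
\]
We apply the first part to the model $p'_\theta$. As $|\psi_{\theta,\theta_0}|\le1$, the contamination changes $\sum_i\psi_{\theta,\theta_0}$ by at most $2\epsilon n$. Hence, with probability at least $1-\eta$ and with $B=\Lambda+2\epsilon n$,
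\[
\sum_{i=1}^n\psi_{\theta,\theta_0}(X_i,Y_i)\le B-\frac n{192}d^2(\theta,\theta_0),\quad\forall\theta\in\Theta.
\]
On this event $F_n(\theta_0)\le B$. Using $\psi_{\theta_0,\theta}=-\psi_{\theta,\theta_0}$, we deduce that
\[
\frac n{192}d^2(\hat\theta_n,\theta_0)-B\le\sum_{i=1}^n\psi_{\theta_0,\hat\theta_n}(X_i,Y_i)\le F_n(\hat\theta_n)\le B+1 .
\]
Since $2B+1\le4\Lambda+4\epsilon n$, the proof is complete.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}}

\begin{proof}
Let $X$ be uniform on $\{1,\dots,W\}$, and let $\setY=\{*,0,1,\dots,D\}$, $\Theta=\{0,\dots,D\}^W$ and $\delta=W/(2n)$. Define
\[
p_\theta(*|x)=1-\delta,\qquad p_\theta(j|x)=\delta\,\mathbf 1\{\theta_x=j\}.
\]
By Lagrange interpolation, these are polynomials of degree at most $D$ in $\theta_x$.

Put the uniform prior on $\Theta$ and fix $x$. Each observation satisfies $X_i=x$ and $Y_i\ne*$ with probability $1/(2n)$, so with probability at least $1/2$ none of them does. The posterior of $\theta_x$ is then uniform. The Bayes predictor at $x$ therefore gives mass $\delta/(D+1)$ to each $j$, and its divergence from $p_\theta(\cdot|x)$ is $\delta\log(D+1)$. Averaging over $x$, the Bayes risk is at least $\delta\log(D+1)/2$.
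\end{proof}

\section{Proof of Corollary \ref{cor:lowrank}}

\begin{proof}
A matrix of rank at most $r$ can be written $AB^\top$ with $A,B\in\R^{k\times r}$. All three models thus have degree $D=2$ in $W=2kr$ parameters, with $\Theta$ the set of pairs $(A,B)$ that give an admissible matrix.

The first upper bound is Corollary \ref{cor:main}, and the third follows from it by Pinsker's inequality. For the second, a maximum likelihood estimator exists because the set of admissible matrices is compact. We integrate the tail bound given by \eqref{eq:lr}, and use that the total variation distance is at most $H$.

The lower bounds follow from Assouad's lemma \citep[Section 2.7.2]{Tsybakov}. Let $\delta=c(kr/n)^{1/2}$, where $c$ is a small universal constant. Let the row be uniform on the first $r$ rows, and split the columns into $\lfloor k/2\rfloor$ pairs. In each of these rows, give the two cells of each pair the conditional probabilities $(1+\delta)/k$ and $(1-\delta)/k$, in an order that is chosen freely, and give a remaining column probability $1/k$. The other rows copy the first one in the conditional matrix and vanish in the joint matrix, so that both matrices have rank at most $r$.

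Swapping one pair changes the law of an observation by $4\delta/(kr)$ in $L^1$, and by $O\{\delta^2/(kr)\}$ in Kullback--Leibler divergence. Assouad's lemma then shows that the total variation risk is at least of order $\delta$, which is the second lower bound. Pinsker's and Jensen's inequalities turn it into the first one. For the third, we sample uniformly from the first $r$ rows, choose their entries freely in $\{(1\pm\delta)/2\}$, copy the first row into the others, and apply Assouad's lemma to the squared loss.
\end{proof}

\end{document}
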